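\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dt}{\,\frac{dt}{t}}

\begin{document}
\title[Complex powers of maximally hypoelliptic operators]{Rockland condition and complex powers of maximally hypoelliptic operators}
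\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heisenberg calculus, Rockland condition, resolvent, complex powers, H\"ormander vector fields}

\begin{abstract}
We prove Seeley's theorem on complex powers in the pseudodifferential calculus attached to an arbitrary system of weighted H\"ormander vector fields on a closed manifold. First, an operator of positive order has a parametrix and a ray of minimal growth if, and only if, its principal symbol satisfies a Rockland condition along that ray. Second, its complex powers then form a holomorphic family of classical operators in the calculus. The latter was known for positive differential operators on Heisenberg manifolds (Ponge) and on filtered manifolds (Dave--Haller). Here the operator need be neither differential nor selfadjoint, and the vector fields need not be equiregular.
\end{abstract}

\maketitle

\section{Introduction}
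This paper is concerned with the complex powers of hypoelliptic operators. For an elliptic operator with a ray of minimal growth, Seeley~\cite{Se} showed that they form a holomorphic family of classical pseudodifferential operators. One of the main results of Ponge's memoir~\cite[Thms.~5.3.1, 5.3.4]{Po1} is a counterpart in the Heisenberg calculus of~\cite{BG,Ta}. It applies to positive differential operators satisfying the Rockland condition on a compact Heisenberg manifold $(M,H)$ with $H+[H,H]=TM$. Dave and Haller~\cite[Thm.~2]{DH2} extended it to all closed filtered manifolds.

Both results are derived from the heat kernel, following~\cite{BGS}. They carry three restrictions: the operator is differential, it is positive, and the geometry is equiregular. Our aim is to remove all three. We first characterize the rays of minimal growth by a Rockland condition with parameter. We then prove that the complex powers belong to the calculus under this condition alone.

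\subsection{Weighted vector fields and the Rockland condition}
Let $M$ be a closed manifold with a smooth positive density, and let $\cE$ be a Hermitian vector bundle over $M$. We fix real vector fields $X_1,\dots,X_p$ with positive integer weights $w_1,\dots,w_p$. The only assumption on them is H\"ormander's condition: for some $r\geq \max w_j$, their iterated brackets of weighted length $\leq r$ span $TM$ at every point. This covers the following cases.\smallskip

(a) Heisenberg manifolds $(M,H)$ with an arbitrary Levi form. Take vector fields spanning $H$ with weight $1$ and vector fields spanning $TM$ with weight $2$.\smallskip

(b) Filtered manifolds $H_1\subset\dots\subset H_r=TM$. Take vector fields spanning $H_i$ with weight $i$.\smallskip

(c) Singular structures, such as those of Grushin and Martinet. The ranks of the brackets may jump on arbitrary closed sets.\smallskip

Let $\fg$ be the free Lie algebra on generators $e_j$ of degree $w_j$, divided by the terms of degree $>r$. We write $\delta_t$ for its dilations and $G$ for its simply connected group, which we identify with $\fg$. Let $\natural$ be the linear map from $\fg$ to vector fields such that $\natural e_j=X_j$ and $\natural[v,w]=[\natural v,\natural w]$ whenever $\deg v+\deg w\leq r$.

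The \emph{Helffer--Nourrigat cone}~\cite{HN} at $x\in M$ is the set $\cT_x\subset \fg^*$ of all limits of linear forms
\[
v\longmapsto \langle \xi_k,\natural(\delta_{t_k}v)(x_k)\rangle,\qquad x_k\to x,\quad t_k\to0^+,\quad \xi_k\in T^*_{x_k}M.
\]
It is a union of coadjoint orbits, and so we regard it as a set of irreducible unitary representations of $G$. In cases (a) and (b) it is the unitary dual of the tangent group at $x$.

Androulidakis, Mohsen and Yuncken~\cite{AMY} attach to these data classes $\Psi^m(M,\cE)$, $m\in\C$, of classical pseudodifferential operators; the definition is recalled in Section~\ref{sec:calculus}. In case (a) this is the Heisenberg calculus, and in case (b) it is the calculus of van Erp--Yuncken~\cite{EY}. For each nontrivial $\pi\in\cT_x$, an operator $P\in\Psi^m(M,\cE)$ has a principal symbol $\sigma(P,x,\pi)$. It acts on $\cH_\pi^\infty\otimes\cE_x$, where $\cH^\infty_\pi$ is the space of smooth vectors. The \emph{Rockland condition} requires all these operators to be injective.

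\begin{definition}
Let $L=\{\rho e^{i\theta};\ \rho\geq0\}$. We say that $P$ satisfies the Rockland condition along $L$ when
\[
\sigma(P,x,\pi)-\lambda\qquad\text{and}\qquad \sigma(P^*,x,\pi)-\bar\lambda
\]
are injective on $\cH_\pi^\infty\otimes\cE_x$ for all $x\in M$, all nontrivial $\pi\in\cT_x$ and all $\lambda\in L$.
\end{definition}

\subsection{Complex powers}
We regard $P$ as a closed operator on $L^2(M,\cE)$ with domain $\{u\in L^2;\ Pu\in L^2\}$. Recall that $L$ is a \emph{ray of minimal growth} when, for all large $\lambda\in L$, the operator $P-\lambda$ is invertible and $\|(P-\lambda)^{-1}\|\leq C|\lambda|^{-1}$.

Suppose in addition that the spectrum is discrete and does not meet $L\setminus0$. Then Seeley's powers are
\begin{equation}\label{eq:Seeley}
P_\theta^s=\frac1{2\pi i}\int_\Gamma\lambda^s(\lambda-P)^{-1}d\lambda\quad(\Re s<0),\qquad P^s_\theta=P^kP_\theta^{s-k}\quad (\Re s<k).
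\end{equation}
Here $\Gamma$ comes from infinity along $\arg\lambda=\theta$, turns clockwise on a small circle about $0$, and goes back along $\arg\lambda=\theta-2\pi$. These operators satisfy the group law and vanish on the generalized kernel of $P$.

\begin{theorem}\label{thm:main}
Let $P\in\Psi^m(M,\cE)$ with $m>0$, and let $L=\{\rho e^{i\theta};\ \rho\geq0\}$.\smallskip

1) The following are equivalent:

\quad (i) $P$ satisfies the Rockland condition along $L$;

\quad (ii) $P$ has a two-sided parametrix in $\Psi^{-m}(M,\cE)$, and $L$ is a ray of minimal growth.\smallskip

2) Assume that these conditions hold and that $L\setminus 0$ contains no eigenvalue of $P$. Then $P^s_\theta\in\Psi^{ms}(M,\cE)$ for every $s\in\C$, and $(P_\theta^s)_{s\in\C}$ is a holomorphic family in the calculus.
\end{theorem}

Under (ii) the resolvent is compact and its estimate persists in a small sector about $L$. The assumption on eigenvalues can therefore be met by an arbitrarily small rotation of $L$. Part 1) shows that the hypothesis is optimal for Seeley's construction: minimal growth is the standing assumption in~\eqref{eq:Seeley}, and the conclusion at $s=-1$ provides a parametrix.

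\subsection{Selfadjoint operators and the heat equation}
For selfadjoint operators the usual Rockland condition is enough. Below, $|P|^s$ is taken to be zero on $\ker P$.

\begin{corollary}\label{cor:sa}
Let $P\in\Psi^m(M,\cE)$, $m>0$, be formally selfadjoint and satisfy the Rockland condition. Then $(|P|^s)_{s\in\C}$ is a holomorphic family of order $ms$, and the positive and negative spectral projections of $P$ belong to $\Psi^0(M,\cE)$.
\end{corollary}

Allowing pseudodifferential operators also gives access to differential operators whose principal symbol is not invertible.

\begin{corollary}\label{cor:kernel}
Let $P\in\Psi^m(M,\cE)$, $m>0$, be formally selfadjoint. Suppose there are an orthogonal projection $\Pi\in\Psi^0(M,\cE)$ and an operator $N\in\Psi^{-m}(M,\cE)$ such that $P\Pi=0$ and $NP=1-\Pi$. Then $P$ is essentially selfadjoint and the conclusions of Corollary~\ref{cor:sa} hold.
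\end{corollary}

\begin{example}
On an embeddable strictly pseudoconvex CR manifold $M^{2n+1}$, these assumptions hold for the Kohn Laplacian on functions~\cite{BG} and for the critical Gover--Graham operator, $k=n+1$~\cite{Tk}. Both operators are excluded in~\cite{Po1}.
\end{example}

Dave and Haller observe that their approach to heat asymptotics seems confined to differential operators. For the heat trace this restriction disappears, at the cost of logarithmic terms.

\begin{corollary}\label{cor:heat}
Let $M$ be a closed filtered manifold of homogeneous dimension $Q$. Let $P\in\Psi^m(M,\cE)$, $m>0$, be nonnegative and satisfy the Rockland condition. Then, as $\tau\to0^+$,
\[
\Tr e^{-\tau P}\sim\sum_{j\geq0}a_j\tau^{\frac{j-Q}{m}}+\sum_{k\geq1}(b_k\log\tau+c_k)\tau^k .
\]
\end{corollary}

We make no claim about traces in the singular case, where such an expansion fails even for sublaplacians~\cite{CHT}.

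\subsection{Earlier work and method}
The calculus we use is due to~\cite{AMY}, where the Rockland condition is shown to characterize maximal hypoellipticity; see also~\cite{Mo}. For nonnegative maximally hypoelliptic differential operators, Street~\cite{St} obtains a functional calculus in a larger algebra of singular integrals, which carry no polyhomogeneous expansion. On Heisenberg manifolds, complex powers of pseudodifferential operators are announced in~\cite{Po1} and used in~\cite{Po2}. The proof is deferred there to a paper which, to our knowledge, has not appeared.

Following Debord--Skandalis~\cite{DS} (see also~\cite{Ew}), we write operators as integrals over a scale $t$. We invert $t^mP+\nu$ on the frequencies of size $1/t$, as a power series in $t$. The leading term is a convolution equation on $G$, and solving it meets two obstacles.

First, the hypothesis says nothing about the representations of $G$ outside the cone. Hebisch~\cite{He} constructed homogeneous kernels that vanish on a given closed cone and are injective elsewhere. We show that such a kernel can be chosen to be a symbol of the \emph{zero operator} on $M$, so that it may be added to the equation for free. The proof uses the functional calculus of Dixmier~\cite{Di1} and Hulanicki~\cite{Hu}.

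Second, when $P$ is not differential, the model resolvent is neither homogeneous nor rapidly decreasing. We show that it still preserves the Schwartz functions with vanishing moments. For this we combine a $C^*$-algebra argument with a Neumann series in the spirit of Christ~\cite{Ch}.

\subsection{Organization of the paper}
Section~\ref{sec:calculus} sets up the calculus and states the results we quote. Sections~\ref{sec:zero} and~\ref{sec:Rockland} deal with the two obstacles. Theorem~\ref{thm:main} is proved in Section~\ref{sec:powers}, and its corollaries in Section~\ref{sec:cor}.

\section{Pseudodifferential calculus for weighted vector fields}\label{sec:calculus}
We work with a trivial bundle $M\times\C^n$ and abbreviate $\Psi^m(M,\C^n)$ to $\Psi^m$. A general $\cE$ is an orthogonal summand of such a bundle, and $\Psi^m(M,\cE)$ is the corresponding corner of $\Psi^m$.

\subsection{Convolution operators}
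Let $\cS=C^\infty(M,\cS(G))\otimes M_n(\C)$, with product and involution
\[
f*g(x,z)=\int f(x,v)g(x,v^{-1}z)\,dv,\qquad f^*(x,v)=f(x,-v)^* .
\]
It is dense in the $C^*$-algebra $\cC=C(M,C^*(G))\otimes M_n(\C)$. The norm $\|f\|$ of $\cC$ is the supremum over $x$ of the norm of left convolution by $f_x$ on $L^2(G)$. The irreducible representations of $\cC$ are the pairs $(x,\pi)$. When $x$ is understood we write $\pi(f)$ for $\pi(f_x)$.

Let $\cS_0\subset\cS$ be the closed ideal of functions all of whose moments in $v$ vanish. It is stable under derivatives and under multiplication by polynomials. We set $f^{[t]}(x,v)=(\det\delta_t)^{-1}f(x,\delta_t^{-1}v)$.

Let $\Sigma^m$ be the space of kernels whose Fourier transform in $v$ is smooth on $M\times(\fg^*\setminus0)$ and homogeneous of degree $m$. The following facts are standard (see~\cite{CGGP}, and~\cite[Chap.~3]{Po1}, \cite[Sect.~3]{DH1} for systems).\smallskip

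(A) For $f,g\in\cS_0$ and every $k$, the functions $f^{[t]}*g$ and $g*f^{[t]}$ are $O(\min(t,t^{-1})^k)$ in $\cS_0$. The constants are controlled by seminorms of $f$ and $g$.\smallskip

(B) Any $\sigma\in\Sigma^m$ acts continuously on $\cS_0$ by left and right convolution, and $\sigma*f^{[t]}=t^{-m}(\sigma*f)^{[t]}$. Moreover, $\Sigma^m*\Sigma^{m'}\subset\Sigma^{m+m'}$. For each real $q$ there is an invertible scalar element $\ell_q\in\Sigma^q$; we take $\ell_0=1$.\smallskip

(C) Let $\pi$ be irreducible and nontrivial. Every smooth vector has the form $\pi(f)\eta$ with $f\in\cS_0$. The rule $\pi(\sigma)\pi(f)\eta=\pi(\sigma*f)\eta$ defines an action of homogeneous kernels on smooth vectors, compatible with products and adjoints.\smallskip

(D) Let $\sigma\in\Sigma^m$. If $\pi(\sigma_x)$ and $\pi(\sigma_x^*)$ are injective on smooth vectors for all $x$ and \emph{all} nontrivial irreducible representations $\pi$ of $G$, then $\sigma$ has an inverse in $\Sigma^{-m}$.\smallskip

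The first assertion of (C), with $f\in\cS$, is in~\cite{Ho}. To get $f\in\cS_0$, take a one-parameter subgroup on which $\pi$ is a nontrivial character, and convolve $f$ along it with a suitable Schwartz function with vanishing moments.

We fix a scalar function $\phi$ with $\hat\phi\in C_c^\infty(\fg^*\setminus0)$ and $\int_0^\infty\hat\phi(\delta_t\xi)\,dt/t=1$ for $\xi\neq0$. There is then $\Phi\in\cS(G)$, of integral $1$, such that
\begin{equation}\label{eq:phi}
\int_{t_1}^{t_2}\phi^{[t]}\dt=\Phi^{[t_1]}-\Phi^{[t_2]}.
\end{equation}

Finally, $\Delta^\alpha$ denotes a product of vector fields in $x$ and of a monomial in $v$. We let $|\alpha|$ be the number of vector fields plus the weighted degree of the monomial. As the group law is polynomial and homogeneous, we have a finite Leibniz formula,
\begin{equation}\label{eq:Leibniz}
\Delta^\alpha(f*g)=f*\Delta^\alpha g+\sum_{|\gamma|<|\alpha|}c_{\beta\gamma}\,\Delta^\beta f*\Delta^\gamma g.
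\end{equation}

\subsection{Semiclassical families}
We write $x\cdot v=\exp(\natural v)x$. By H\"ormander's condition, $v\mapsto x\cdot v$ is a submersion near $v=0$. We fix an even cut-off $\chi\in C_c^\infty(\fg)$, equal to $1$ near $0$ and with small support.

Let $\cR$ be the Fr\'echet space of continuous families $(\rho_t)_{0<t\leq1}$ of operators whose kernels are $O(t^\infty)$ in $C^\infty(M\times M)$. We put $\cA=C^\infty([0,1],\cS)\oplus\cR$. An element $a\in\cA$, with components $a(x,v,t)$ and $\rho$, defines operators
\[
a_tu(x)=\int a(x,v,t)\chi(\delta_tv)u(x\cdot\delta_tv)\,dv+\rho_tu(x),\qquad 0<t\leq1.
\]
Its \emph{leading term} is $a_0=a(\cdot,\cdot,0)\in\cS$. In general the operators $a_t$ do not determine $a_0$.

Let $\cA_0\subset\cA$ be the closed subspace where all the Taylor coefficients at $t=0$ lie in $\cS_0$. We regard $\cS\subset\cA$ and $\cS_0\subset\cA_0$ as the symbols independent of $t$. The following properties are immediate, with bounds controlled by seminorms of $a$.
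\begin{itemize}
\item The operator $a_t$ is bounded on $L^2$ and on each $C^l$, uniformly in $t$. Its kernel is smooth, and is $O(t^{-C_l})$ in $C^l(M\times M)$.
\item If $a\in\cA_0$ and $u$ is smooth, then $a_tu=O(t^\infty)$ in $C^\infty$, by Taylor's formula.
\item Division by $t$ is continuous on the elements of $\cA$, or of $\cA_0$, with $a_0=0$.
\item The change of variable $x\mapsto x\cdot\delta_tv$ gives a continuous map $a\mapsto a^*$, preserving $\cA_0$, with $(a^*)_t=a_t^*$ and $(a^*)_0=a_0^*$.
\end{itemize}
Moreover, \eqref{eq:phi} gives the strongly convergent decomposition
\begin{equation}\label{eq:identity}
1=\Phi_1+\int_0^1\phi_t\dt .
\end{equation}

Let $F(x,v)$ be a smooth map between graded vector spaces, defined near $v=0$ and depending on $x$. We call it \emph{admissible} when its component of degree $k$ vanishes to weighted order $k$ at $v=0$, for each $k$. By Taylor's formula, $F_t(x,v)=\delta_t^{-1}F(x,\delta_tv)$ is then smooth down to $t=0$, and its Taylor coefficients in $t$ are polynomial in $v$. All its derivatives grow polynomially in $v$ while $\delta_tv$ stays near $0$.

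The inverse of an admissible local diffeomorphism of a graded space is admissible. Indeed, the functions vanishing to a given weighted order form an ideal of finite codimension, so an automorphism mapping this ideal into itself maps it onto itself.

\begin{lemma}\label{lem:product}
There are continuous bilinear maps $\#_\kappa:\cA\times\cA\to\cA$, depending continuously on $\kappa\in(0,1]$, such that:\smallskip

1) $(a\#_\kappa b)_t=a_{\kappa t}b_t$ and $(a\#_\kappa b)_0=a_0^{[\kappa]}*b_0$.\smallskip

2) $a\#_\kappa b$ lies in $\cA_0$ as soon as $a$ or $b$ does.\smallskip

3) For every $k$, the maps $\kappa^{-k}\#_\kappa$ are equicontinuous on $\cA_0\times\cA$.\smallskip

\noindent The same holds for the reversed products $b_ta_{\kappa t}$.
\end{lemma}
\begin{proof}
The Taylor series of $u((x\cdot v)\cdot w)$ and $u(x\cdot(vw))$ are $e^{\natural v}e^{\natural w}u(x)$ and $e^{\natural(vw)}u(x)$. By the Campbell--Hausdorff formula they agree up to weighted degree $r$. We apply the implicit function theorem in the directions orthogonal to $\{v;\ \natural v(x)=0\}$. This gives a smooth map $\mu$ such that
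\[
(x\cdot v)\cdot w=x\cdot\mu(x,v,w),\qquad \mu(x,0,w)=w,
\]
and $\mu(x,v,w)-vw$ vanishes to weighted order $r+1$. Thus $(v,w)\mapsto(v,\mu)$ is an admissible local diffeomorphism. Write its inverse as $w=F(x,v,z)$; then $F_0=v^{-1}z$.

Suppose first that $a$ and $b$ have no component in $\cR$. The change of variable $z=\mu_t(x,\delta_\kappa v,w)$ gives $a_{\kappa t}b_tu(x)=\int c(x,z,t)u(x\cdot\delta_tz)\,dz$, where
\begin{gather*}
c(x,z,t)=\int a(x,v,\kappa t)B(x,\delta_\kappa v,z,t)\,dv,\\
B(x,v,z,t)=\chi(\delta_tv)\chi(\delta_tF_t)\,b(x\cdot\delta_tv,F_t,t)\,|\det\partial_zF_t| .
\end{gather*}
On the support of $B$, the variable $z$ is bounded by a polynomial in $v$ and $F_t$. Hence, for every $j$, each derivative of $B$ is $O((1+|v|)^{C_j}(1+|z|)^{-j})$. It follows that $c\in C^\infty([0,1],\cS)$. Inserting the cut-off $\chi(\delta_tz)$ changes the operator by an element of $\cR$. This gives 1).

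The Taylor coefficients of $c$ at $t=0$ are finite sums of terms $(a')^{[\kappa]}*b'$. Here $a'$ and $b'$ are obtained from Taylor coefficients of $a$ and $b$ by applying differential operators with coefficients polynomial in $v$. This gives 2).

For 3), expand $B$ in its second variable to order $k$ at $0$. The remainder contributes $O(\kappa^k)$. The polynomial terms produce the moments $\int v^\alpha a(x,v,\kappa t)\,dv$. For $a\in\cA_0$ these are flat functions of $\kappa t$, and so they too are $O(\kappa^k)$ with all their derivatives.

Products involving a component in $\cR$ lie in $\cR$ and satisfy 3), by the properties listed above. The reversed products are obtained by taking adjoints.
\end{proof}

We write $\#$ for $\#_1$. The lemma implies that, for $a$ and $b$ in a bounded subset of $\cA_0$,
\begin{equation}\label{eq:Cotlar}
\|a_{t}^*b_{t'}\|+\|a_{t}b_{t'}^*\|\leq C\min(t/t',t'/t).
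\end{equation}

\subsection{Pseudodifferential operators}
The class $\Psi^m$ of~\cite{AMY} consists, up to smoothing operators, of the operators
\[
Pu(x)=\int k(x,v)\chi(v)u(x\cdot v)\,dv,
\]
where $\hat k(x,\xi)$ is a classical symbol, with homogeneous components of degrees $m-j$ for the dilations. As in~\cite{DS}, these symbols are exactly the integrals $\int_0^1t^{-m}\hat a(x,\delta_t\xi,t)\,dt/t$ with $a\in\cA_0$, modulo Schwartz functions. To obtain prescribed components $p_{m-j}$ one takes $\hat a\sim\sum t^j\hat\phi\, p_{m-j}$. We may therefore adopt the following definition.

\begin{definition}\label{def:psi}
$\Psi^m$ consists of the operators
\begin{equation}\label{eq:P}
P=\int_0^1t^{-m}a_t\dt+S,\qquad a\in\cA_0,\quad S\text{ smoothing}.
\end{equation}
The kernel $\sigma=\int_0^\infty t^{-m}a_0^{[t]}\,dt/t\in\Sigma^m$ is called a cosymbol of $P$. A family of operators is holomorphic when it can be written locally in the form~\eqref{eq:P} with $m$, $a$ and $S$ holomorphic in the parameter.
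\end{definition}

Every element of $\Sigma^m$ is a cosymbol of some operator. An operator usually has many cosymbols.

\begin{lemma}\label{lem:action}
Let $\sigma$ be a cosymbol of $P\in\Psi^m$. There is a continuous linear map $\bP:\cA_0\to\cA_0$ such that $(\bP b)_t=t^mPb_t$ and $(\bP b)_0=\sigma*b_0$.
\end{lemma}
\begin{proof}
Changing $S$ in~\eqref{eq:P}, we may insert a cut-off $\beta\in C_c^\infty([0,1))$ equal to $1$ near $0$. Then
\[
t^mPb_t=\int_0^\infty\kappa^{-m}\beta(\kappa t)\,a_{\kappa t}b_t\,\frac{d\kappa}\kappa+t^mSb_t ,
\]
and the last term lies in $\cR$. For $\kappa\leq1$ the integrand is $O(\kappa^\infty)$ in $\cA_0$, by Lemma~\ref{lem:product}.

For $\kappa\geq1$ the same lemma represents $t\mapsto\beta(t)a_tb_{t/\kappa}$ by an element of $\cA_0$ which is $O(\kappa^{-\infty})$. Replacing $t$ by $\kappa t$ turns a symbol $c(x,\cdot,t)$ into $c(x,\cdot,\kappa t)^{[\kappa]}$, and costs at most a power of $\kappa$ in each seminorm.

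The integral thus converges in $\cA_0$. In both ranges the integrand has leading term $\kappa^{-m}a_0^{[\kappa]}*b_0$, whose integral is $\sigma*b_0$.
\end{proof}

It follows that $\Psi^m\Psi^{m'}\subset\Psi^{m+m'}$, that cosymbols multiply, and that left multiplication by a fixed operator preserves holomorphic families. The adjoint $P^*$ has cosymbol $\sigma^*$. An operator of order $m$ is compact if $\Re m<0$, and it has a $C^l$ kernel if $\Re m<-C_l$.

\subsection{Principal symbol}
Let $\cT=\{(x,\pi);\ \pi\in\cT_x\}$. This set contains the trivial representations. It is closed in the spectrum of $\cC$, because Kirillov's correspondence is a homeomorphism~\cite{Br}. We use the following theorem of Androulidakis, Mohsen and Yuncken.

\begin{proposition}[\cite{AMY}]\label{prop:AMY}
For every $a\in\cA$,
\[
\limsup_{t\to0^+}\|a_t\|_{L^2\to L^2}=\sup_{(x,\pi)\in\cT}\|\pi(a_0)\|.
\]
\end{proposition}

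The case of compactly supported scalar symbols implies the general one. Indeed, both sides are continuous on $\cA$, and injective homomorphisms of $C^*$-algebras remain injective on matrices.

Thus $a_0\mapsto(a_t)$ extends to a $*$-homomorphism from $\cC$ to the $C^*$-algebra of bounded families modulo those tending to $0$. Every $(x,\pi)\in\cT$ factors through its image.

For nontrivial $\pi\in\cT_x$ we set $\sigma(P,x,\pi)=\pi(\sigma_x)$. This does not depend on the cosymbol $\sigma$. Indeed, if $P$ is smoothing and $f\in\cS_0$, then $(\bP f)_t\to0$, and so $\pi(\sigma*f)=0$.

\subsection{The case of filtered manifolds}\label{ssec:filtered}
Suppose that $M$ is filtered, of homogeneous dimension $Q$. Locally there is a graded decomposition $\fg=V\oplus V'$ such that $\natural$ maps a graded basis of $V$ to an adapted frame. The maps $y\mapsto x\cdot y$, $y\in V$, are privileged coordinates at $x$. Hence $x\cdot v=x\cdot F(x,v)$ for an admissible map $F$ with values in $V$.

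We use the admissible change of variables $v=(y,y')\mapsto(F(x,v),y')$ and integrate over $V'$. Modulo $\cR$, this gives
\[
a_tu(x)=\int_V\tilde a(x,y,t)u(x\cdot\delta_ty)\,dy .
\]
The function $\tilde a$ is smooth in $(x,t)$ and Schwartz in $y$. It depends continuously on $a$, and its moments are flat at $t=0$ when $a\in\cA_0$.

This has two consequences. First, holomorphic families in our sense have holomorphic classical symbols in these coordinates, and so they are holomorphic in the sense of~\cite{Po1,DH2}. Second, for every $k$,
\begin{equation}\label{eq:trace}
\Tr a_t=\sum_{j<k}c_j(a)t^{j-Q}+O(t^{k-Q}),
\end{equation}
with coefficients and remainder controlled by seminorms of $a\in\cA$.

\section{A cosymbol of the zero operator}\label{sec:zero}
In this section all symbols are scalar. Our goal is the following result.

\begin{proposition}\label{prop:zero}
For every real $m$, the zero operator has a cosymbol $\omega=\omega^*\in\Sigma^m$ such that $\pi(\omega_x)$ is injective on $\cH_\pi^\infty$ whenever $(x,\pi)\notin\cT$.
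\end{proposition}

We begin with a smooth functional calculus.

\begin{lemma}\label{lem:functional}
Let $e\in\cA$ be such that $e_0$ and all the $e_t$ are selfadjoint. Let $f\in\cS_0$ and $\varphi\in C_c^\infty(\R)$. Then there is $c\in\cA_0$ such that
\[
\|c_t-\varphi(e_t)f_t\|=O(t^\infty),\qquad \pi(c_0)=\varphi(\pi(e_0))\pi(f)\quad\text{for all }(x,\pi).
\]
\end{lemma}
\begin{proof}
The topology of $\cS$ is defined by weighted $L^1$-norms of $x$-derivatives and left-invariant derivatives, and left convolution by $e_0$ is bounded for each of these norms. The exponential series therefore defines a group $V(\tau)g=\exp(i\tau e_0)*g$ on $\cS_0$.

This group is unitary on $L^2(G)$ and commutes with left-invariant derivatives. By~\eqref{eq:Leibniz},
\[
(\partial_\tau-ie_0*)\Delta^\alpha V(\tau)g=i\sum_{|\gamma|<|\alpha|}c_{\beta\gamma}\Delta^\beta e_0*\Delta^\gamma V(\tau)g .
\]
Duhamel's formula and an induction on $|\alpha|$ show that each seminorm of $V(\tau)g$ is at most a polynomial in $|\tau|$ times a seminorm of $g$.

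Set $u^0(\tau)=V(\tau)f$ and $w^1=t^{-1}(\partial_\tau u^0-ie\#u^0)$. For $j\geq1$ define
\[
u^j(\tau)=-\int_0^\tau V(\tau-\tau')\,w^j(\tau')_0\,d\tau',\qquad
w^{j+1}=t^{-1}\big(w^j+\partial_\tau u^j-ie\#u^j\big).
\]
Each expression divided by $t$ has zero leading term. Thus $u^j(\tau)\in\cS_0$ and $w^j(\tau)\in\cA_0$ are well defined, and they grow polynomially in $\tau$.

The operator $U(\tau)=\sum_{j<k}t^ju^j(\tau)_t$ satisfies $U(0)=f_t$ and $(\partial_\tau-ie_t)U=t^kw^k(\tau)_t$. Since $e_t$ is selfadjoint, we get
\[
\|U(\tau)-\exp(i\tau e_t)f_t\|\leq C_k\,t^k(1+|\tau|)^{C_k}.
\]
Write $\varphi(\lambda)=\int\hat\varphi(\tau)\exp(i\tau\lambda)\,d\tau$. By Borel's lemma there is $c\in\cA_0$ with Taylor series $\sum_j t^j\int\hat\varphi(\tau)u^j(\tau)\,d\tau$. It has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Let $\cN$ be the closed subspace of those $b\in\cA_0$ with $b_t=0$ for all $t>0$. Let $\cN_0\subset\cS_0$ be the set of their leading terms. By Lemma~\ref{lem:product}, $\cN_0$ is an ideal of $\cS$.

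Let $(x,\pi)\notin\cT$. We first show that $\pi(\cN_0)\neq0$. As $\cT$ is closed, some selfadjoint element of $\cC$ vanishes on $\cT$ and has norm $3$ at $(x,\pi)$. Approximate it within $\frac12$ by a selfadjoint element of $\cS$, and let $e$ be the mean of the latter and of its adjoint in $\cA$. Then $\|\pi(e_0)\|>2$, whereas Proposition~\ref{prop:AMY} gives $\|e_t\|<1$ for small $t$.

Choose $\varphi\in C_c^\infty(\R\setminus[-1,1])$ with $\varphi(\pi(e_0))\neq0$. As $\pi$ is nontrivial, (C) provides $f\in\cS_0$ with $\varphi(\pi(e_0))\pi(f)\neq0$. We have $\varphi(e_t)=0$ for small $t$. Lemma~\ref{lem:functional} therefore yields $c\in\cA_0$ with $\pi(c_0)\neq0$ and $\|c_t\|=O(t^\infty)$.

The kernel of $c_t$ is then $O(t^\infty)$ in a negative Sobolev space of $M\times M$, and it is $O(t^{-C_l})$ in each $C^l$. By interpolation, $(c_t)$ belongs to $\cR$. Subtracting it from the $\cR$-component of $c$, we obtain an element of $\cN$ with leading term $c_0$. Hence $\pi(\cN_0)\neq0$.

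The common kernel of the operators in $\pi(\cN_0)$ is invariant, because $\cN_0$ is an ideal. By irreducibility it is zero.

Now choose a sequence $b^k\in\cN$ whose leading terms are dense in $\cN_0$. For sufficiently small $\epsilon_k>0$, the series $b=\sum\epsilon_k(b^k)^*\#b^k$ converges in $\cN$. Its leading term is nonnegative in $\cC$, and $\pi(b_0)$ is injective for every $(x,\pi)\notin\cT$.

The kernel $\omega=\int_0^\infty t^{-m}b_0^{[t]}\,dt/t$ is a cosymbol of $\int_0^1t^{-m}b_t\,dt/t=0$. If $(x,\pi)\notin\cT$ and $\xi\neq0$ is a smooth vector, then (A) and (C) give
\[
\langle\pi(\omega)\xi,\xi\rangle=\int_0^\infty t^{-m}\langle\pi(b_0^{[t]})\xi,\xi\rangle\dt .
\]
The integrand is continuous, nonnegative, and positive at $t=1$. Hence $\pi(\omega)\xi\neq0$.
\end{proof}

\section{Rockland condition with parameter}\label{sec:Rockland}
We now solve the model equation on $G$. Throughout this section $m>0$.

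\begin{lemma}\label{lem:Neumann}
Let
\begin{equation}\label{eq:K}
K=\int_0^\infty\min(t,t^{-1})^m\,k(t)^{[t]}\dt,
\end{equation}
where $k(t)$ is piecewise continuous and bounded in $\cS_0$. If $\|K\|\leq\frac12$, then left convolution by $1+K$ is an automorphism of $\cS_0$.
\end{lemma}
\begin{proof}
For $q\in\R$ put $\|f\|_q=\sup_x\|\ell_q*f_x\|_{L^2}$. By (B) and the Sobolev embedding theorem, the seminorms $\|\Delta^\alpha f\|_q$ define the topology of $\cS_0$.

Say that $A$ has \emph{type} $d$ when $A=\int_0^\infty t^{-d}g(t)^{[t]}\,dt/t$ with $g(t)$ bounded in $\cS_0$. Such a kernel acts on $\cS_0$ by (A). The kernel $\ell_q*A*\ell_{q+d}^{-1}$ has type $0$, so it is bounded on $L^2$ by (A) and the Cotlar--Stein lemma. Thus
\begin{equation}\label{eq:type}
\|A*f\|_q\leq C_q\|f\|_{q+d}.
\end{equation}

The kernel $K$ has type $d$ for every $d\in[-m,m]$. A fixed number of factors $K$ therefore carries the norm $\|\cdot\|_q$ to $\|\cdot\|_0$, and a fixed number carries it back. Each remaining factor has norm $\leq\frac12$ for $\|\cdot\|_0$. Denoting convolution powers by $K^j$, we obtain
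\begin{equation}\label{eq:powersK}
\|K^j*f\|_q\leq C_q2^{-j}\|f\|_q\qquad\text{for all } j\geq0,\ q\in\R.
\end{equation}

Next, iterating~\eqref{eq:Leibniz} gives
\[
\Delta^\alpha(K^j*f)=K^j*\Delta^\alpha f+\sum_{i<j}\sum_{|\gamma|<|\alpha|}c_{\beta\gamma}\,K^{j-1-i}*\Delta^\beta K*\Delta^\gamma(K^i*f).
\]
Each $\Delta^\beta K$ has type $-d$, where $d$ is the weighted degree of the monomial in $\Delta^\beta$. Using~\eqref{eq:type} and~\eqref{eq:powersK}, an induction on $|\alpha|$ shows that
\[
\|\Delta^\alpha(K^j*f)\|_q\leq(1+j)^{|\alpha|}2^{-j}p_{\alpha q}(f)\qquad\text{for all } q\in\R,
\]
where $p_{\alpha q}$ is a continuous seminorm on $\cS_0$. Hence $\sum(-K)^j*f$ converges in $\cS_0$ and depends continuously on $f$.
\end{proof}

\begin{proposition}\label{prop:model}
Let $\sigma\in\Sigma^m$. Assume that $\pi(\sigma_x^*)+\nu$ is injective on smooth vectors for all $\nu\geq0$, all $x$ and all nontrivial $\pi\in\cT_x$. With $\omega\in\Sigma^m$ as in Proposition~\ref{prop:zero}, set
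\[
D_\nu=(\sigma+\nu)*(\sigma^*+\nu)+\omega*\omega .
\]
Then left convolution by $D_\nu$ is an automorphism of $\cS_0$ for every $\nu\geq0$. The operators $(1+\nu)^2D_\nu^{-1}$ are equicontinuous, and they depend strongly continuously on $\nu$.
\end{proposition}
\begin{proof}
Let $\pi$ be any nontrivial irreducible representation and let $\xi\neq0$ be a smooth vector. Then
\begin{equation}\label{eq:positive}
\langle\pi(D_\nu)\xi,\xi\rangle=\|(\pi(\sigma^*)+\nu)\xi\|^2+\|\pi(\omega)\xi\|^2>0 .
\end{equation}
Indeed, the first term is positive on $\cT$ and the second is positive off $\cT$. It follows that $D_\nu$ is injective on $\cS_0$. By (D) it also follows that $D_0$ has an inverse in $\Sigma^{-2m}$. We write $D_\nu=D_0+\nu D'+\nu^2$, with $D'\in\Sigma^m$.\smallskip

\emph{Step 1: $D_1*\cS_0$ is dense in the closure $I$ of $\cS_0$ in $\cC$.} Otherwise its closure is a proper closed right ideal of the $C^*$-algebra $I$. By~\cite[2.9.5]{Di2} there are then a pair $(x,\pi)$, with $\pi$ nontrivial, and a vector $\xi\neq0$ such that
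\begin{equation}\label{eq:annihilate}
\pi(h*D_1)\xi=0\qquad\text{for all }h\in\cS_0.
\end{equation}
Replacing $h$ by $h*D_0^{-1}$, we get $\pi(h)\xi=-\pi(h*A)\xi$. Here $A=D_0^{-1}*(D'+1)$ is a sum of kernels of degrees $-m$ and $-2m$. By iteration, for every $j$,
\[
\pi(h^{[t]})\xi=(-1)^j\pi(h^{[t]}*A^j)\xi=O(t^{jm})\qquad\text{as }t\to0 .
\]

By~\eqref{eq:phi} we have $\xi=\pi(\Phi)\xi+\int_0^1\pi(\phi^{[t]})\xi\,dt/t$. A homogeneous element of the enveloping algebra changes the integrand into $t^{-d}\pi(h^{[t]})\xi$, for some $d$ and some $h\in\cS_0$, and this is still integrable. Hence $\xi$ is a smooth vector. Now~\eqref{eq:annihilate} says that $\pi(D_1)\xi=0$, which contradicts~\eqref{eq:positive}.\smallskip

\emph{Step 2: $D_1$ is an automorphism.} We approximate its inverse by $D_0^{-1}$ at high frequencies and by $1$ at low frequencies, and we use Step~1 in between. For $0<\epsilon<1$ and $h\in\cS_0$, set
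\[
W=D_0^{-1}*(1-\Phi^{[\epsilon]})+\Phi^{[1/\epsilon]}+h,\qquad \psi=\Phi^{[\epsilon]}-\Phi^{[1/\epsilon]}\in\cS_0.
\]
The kernel $W$ acts continuously on $\cS_0$. By~\eqref{eq:phi} we have $D_1*W=1+K$ on $\cS_0$, where
\begin{multline*}
K=\int_0^\epsilon t^m\big((D'+t^m)*D_0^{-1}*\phi\big)^{[t]}\dt\\
+\int_{1/\epsilon}^\infty t^{-m}\big((t^{-m}D_0+D')*\phi\big)^{[t]}\dt+(D_1*h-\psi).
\end{multline*}
This has the form~\eqref{eq:K}, since any $g\in\cS_0$ is a constant multiple of $\int_1^2(g^{[1/t]})^{[t]}\,dt/t$.

The two integrals have $L^1$-norms $O(\epsilon^m)$. Fix $\epsilon$ so that their sum has norm $\leq\frac14$. Then use Step~1 to choose $h$ with $\|D_1*h-\psi\|\leq\frac14$. By Lemma~\ref{lem:Neumann}, $W(1+K)^{-1}$ is a continuous right inverse of $D_1$. As $D_1$ is injective, it is an automorphism.\smallskip

\emph{Step 3: dependence on $\nu$.} For $\nu>0$ and $t=\nu^{-1/m}$, homogeneity gives
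\[
D_\nu^{-1}f=\nu^{-2}\big(D_1^{-1}f^{[1/t]}\big)^{[t]}.
\]
So for each continuous seminorm $p$ there are another one, $p'$, and an integer $l$ such that $p(D_\nu^{-1}f)\leq(\nu+\nu^{-1})^lp'(f)$.

For $\nu\leq1$ write $D_\nu D_0^{-1}=1-\nu B_\nu$, where the $B_\nu$ are equicontinuous. Then
\[
D_\nu^{-1}=D_0^{-1}\sum_{j<l}\nu^jB_\nu^j+\nu^lD_\nu^{-1}B_\nu^l ,
\]
which bounds $p(D_\nu^{-1}f)$ uniformly. For $\nu\geq1$ write $\nu^{-2}D_\nu=1-\nu^{-1}B'_\nu$, where the $B'_\nu$ are equicontinuous. Then
\[
\nu^2D_\nu^{-1}=\sum_{j<l+2}\nu^{-j}(B'_\nu)^j+\nu^{-l}D_\nu^{-1}(B'_\nu)^{l+2},
\]
which bounds $p(\nu^2D_\nu^{-1}f)$ uniformly. Strong continuity follows from the identity $D_{\nu'}^{-1}-D_\nu^{-1}=D_{\nu'}^{-1}(D_\nu-D_{\nu'})D_\nu^{-1}$.
\end{proof}

\section{Resolvent and complex powers}\label{sec:powers}
In this section we prove Theorem~\ref{thm:main}. Multiplying $P$ by a constant, we may assume that $L=(-\infty,0]$ and $\theta=\pi$.

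We may also assume that $\cE$ is trivial. Indeed, we can add to $P$ an operator $B^*B$ on a complementary bundle, where $B$ has cosymbol $\ell_{m/2}$. This operator is nonnegative and satisfies (i), hence also (ii) once that implication is proved. Formulas for $P$ are recovered by projecting onto $\cE$.

\subsection{Parametrix with parameter}
Assume (i) and let $\sigma$ be a cosymbol of $P$. Let $\bP$ and $\bZ$ be the maps given by Lemma~\ref{lem:action} for the pairs $(P,\sigma)$ and $(0,\omega)$. In particular, $(\bZ b)_t=0$ for $t>0$, while $(\bZ b)_0=\omega*b_0$.

For $a\in\cA_0$ and $\nu\geq0$ define two elements of $\cS_0$,
\[
R_\nu a=(\sigma^*+\nu)*D_\nu^{-1}a_0,\qquad R'_\nu a=\omega*D_\nu^{-1}a_0 .
\]
They satisfy $(\sigma+\nu)*R_\nu a+\omega*R'_\nu a=a_0$. Next, set
\[
E_\nu a=t^{-1}\big[(a-a_0)-(\bP-\sigma*)R_\nu a-(\bZ-\omega*)R'_\nu a\big].
\]
Each of the three terms in the bracket has zero leading term, so $E_\nu a\in\cA_0$. At the level of operators these definitions give
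\[
(t^mP+\nu)(R_\nu a)_t=a_t-t(E_\nu a)_t .
\]
We iterate this, starting from $a=\phi$. With $g^j(\nu)=R_\nu E_\nu^j\phi$, we get
\begin{equation}\label{eq:iteration}
(t^mP+\nu)\sum_{j<k}t^jg^j(\nu)_t=\phi_t-t^k(E_\nu^k\phi)_t .
\end{equation}

By Proposition~\ref{prop:model}, the maps $(1+\nu)R_\nu$, $(1+\nu)R'_\nu$ and $E_\nu$ are equicontinuous. Since $\phi$ is independent of $t$, the term $a-a_0$ is absent from $E_\nu\phi$. Consequently, for $j\geq0$ and $k\geq1$,
\begin{equation}\label{eq:bounds}
(1+\nu)g^j(\nu)\ \text{ and }\ (1+\nu)E_\nu^k\phi\quad\text{are bounded and continuous in }\cA_0 .
\end{equation}

\subsection{Rays of minimal growth}
\begin{proof}[Proof that (i) implies (ii)]
Choose $b\in\cA_0$ with Taylor series $\sum t^jg^j(0)$. By~\eqref{eq:iteration} and Lemma~\ref{lem:action}, the family $t^mPb_t-\phi_t$ lies in $\cR$. In view of~\eqref{eq:identity}, the operator $\int_0^1t^mb_t\,dt/t\in\Psi^{-m}$ is a right parametrix of $P$. The same argument applies to $P^*$, so the parametrix is two-sided. As usual, this implies that smooth sections form a core for $P$, that its Hilbert space adjoint is $P^*$, and that its eigenvectors are smooth.

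For $\lambda\geq1$ set
\[
T_\lambda=\lambda^{-1}\Phi_1+\int_0^1t^mg^0(t^m\lambda)_t\dt .
\]
The elements $\nu g^0(\nu)$ are bounded in $\cA_0$. Therefore~\eqref{eq:Cotlar} and the Cotlar--Stein lemma give $\|T_\lambda\|\leq C\lambda^{-1}$. By~\eqref{eq:identity} and by~\eqref{eq:iteration} with $k=1$,
\[
(P+\lambda)T_\lambda=1+\lambda^{-1}P\Phi_1-\int_0^1(E_{t^m\lambda}\phi)_t\,dt .
\]
By~\eqref{eq:bounds} the last integral has norm at most $C\int_0^1(1+t^m\lambda)^{-1}dt$, which tends to $0$ as $\lambda\to\infty$.

Thus, for large $\lambda$, the operator $P+\lambda$ has a right inverse of norm $O(\lambda^{-1})$. The same holds for $P^*+\lambda$, and so $P+\lambda$ is also injective.
\end{proof}

\begin{proof}[Proof that (ii) implies (i)]
The parametrix shows that the principal symbols of $P$ and $P^*$ are invertible. This settles the case $\lambda=0$.

Fix $\nu>0$. For small $t$, minimal growth gives $\|u\|\leq C\|(t^mP+\nu)u\|$. Let $f\in\cS_0$ and $b=(\bP+\nu)f$. Then $f_t^*f_t\leq C^2b_t^*b_t$ for small $t$. By Proposition~\ref{prop:AMY} this inequality passes to every $(x,\pi)\in\cT$, where it reads
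\[
\|\pi(f)\eta\|\leq C\|(\pi(\sigma)+\nu)\pi(f)\eta\| .
\]
By (C), $\pi(\sigma)+\nu$ is injective on smooth vectors when $\pi$ is nontrivial. The same argument applies to $P^*$.
\end{proof}

\subsection{Pseudodifferential representation of the resolvent}
We now assume the hypotheses of part 2). Let $\Pi_0$ be the Riesz projection of $P$ at $0$. It is annihilated on both sides by a power of $P$, and so it is smoothing. The operator $P_1=P(1-\Pi_0)+\Pi_0$ differs from $P$ by a smoothing operator, and $P^s=P_1^s-\Pi_0$.

We may therefore assume that $P$ is invertible. Then $P^{-1}\in\Psi^{-m}$, and $\|(P+\lambda)^{-1}\|\leq C(1+\lambda)^{-1}$ for all $\lambda\geq0$.

\begin{proposition}\label{prop:resolvent}
There is a continuous map $g:[0,\infty)\to\cA_0$ such that $(1+\nu)g(\nu)$ is bounded and
\[
(t^mP+\nu)^{-1}\phi_t=g(\nu)_t\qquad\text{for }0<t\leq1,\ \nu\geq0 .
\]
\end{proposition}
\begin{proof}
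Consider the Fr\'echet space of continuous $\cS_0$-valued functions of $\nu$ that are $O((1+\nu)^{-1})$. Borel's lemma in this space gives $\tilde g(\nu)\in\cA_0$ such that, for each $k$,
\[
\tilde g(\nu)=\sum_{j<k}t^jg^j(\nu)+t^k\tilde g^k(\nu),
\]
with $(1+\nu)\tilde g^k(\nu)$ bounded in $\cA_0$. Set $\rho_t(\nu)=(t^mP+\nu)^{-1}\phi_t-\tilde g(\nu)_t$. By~\eqref{eq:iteration},
\begin{equation}\label{eq:rho}
\rho_t(\nu)=t^k\big[(t^mP+\nu)^{-1}(E^k_\nu\phi)_t-\tilde g^k(\nu)_t\big].
\end{equation}

Given $l$, choose $q$ so that $P^{-q}$ has a $C^l$ kernel. For every bounded operator $A$, the kernel of $P^{-q}AP^{-q}$ then has $C^l$-norm at most $C\|A\|$. For $b\in\cA_0$ we have
\[
(t^mP+\nu)^{-1}b_t=P^{-q}\big[t^{-m}(P+t^{-m}\nu)^{-1}\,P^qb_tP^q\big]P^{-q}.
\]
By Lemma~\ref{lem:action}, applied to $P$ and to $P^*$, the bracket has norm at most $t^{-(2q+1)m}$ times a seminorm of $b$.

Together with~\eqref{eq:bounds} and~\eqref{eq:rho}, this shows that $(1+\nu)\rho_t(\nu)$ is $O(t^{k-C'_l})$ in $C^l$, where $C'_l$ does not depend on $k$. Hence $(1+\nu)\rho(\nu)$ is bounded in $\cR$. It is also continuous in $\cR$, since $\rho_t(\nu)$ is jointly continuous in $C^\infty(M\times M)$ for $t>0$. We take $g=\tilde g+\rho$.
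\end{proof}

\subsection{Complex powers}
\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2)]
For $-1<\Re s<0$, collapsing the contour in~\eqref{eq:Seeley} onto the ray gives
\[
P^s=-\frac{\sin\pi s}{\pi}\int_0^\infty\lambda^s(P+\lambda)^{-1}d\lambda .
\]
We substitute $\nu=t^m\lambda$ and use Proposition~\ref{prop:resolvent}. This yields
\begin{equation}\label{eq:h}
P^s\phi_t=t^{-ms}h(s)_t,\qquad h(s)=-\frac{\sin\pi s}{\pi}\int_0^\infty\nu^sg(\nu)\,d\nu .
\end{equation}
The integral converges in $\cA_0$ and is holomorphic in the strip. By~\eqref{eq:identity},
\begin{equation}\label{eq:Ps}
P^s=\int_0^1t^{-ms}h(s)_t\dt+P^s\Phi_1 .
\end{equation}
For every $q$ we have $P^s\Phi_1=P^{-q}P^s(P^q\Phi_1P^q)P^{-q}$, so this is a holomorphic family of smoothing operators. Thus $(P^s)$ is a holomorphic family of order $ms$ on the strip $-1<\Re s<0$.

Any $z\in\C$ can be written as $z=k+2s$, with $k$ an integer and $s$ in the strip. Hence $P^z=P^kP^sP^s$ belongs to $\Psi^{mz}$. Finally, given $s_0\in\C$, take $z=s_0+\frac12$. For $s$ near $s_0$ the number $s-z$ lies in the strip, and $P^s=P^zP^{s-z}$ is a holomorphic family by Lemma~\ref{lem:action}.
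\end{proof}

\section{Selfadjoint operators and the heat equation}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:sa}]
The principal symbols of $P$ and $P^2$ are symmetric and injective on smooth vectors. Both operators therefore satisfy the Rockland condition along the positive imaginary axis. By Theorem~\ref{thm:main} they have parametrices, and so they are selfadjoint. The same theorem shows that $|P|^s=(P^2)^{s/2}$ is a holomorphic family of order $ms$. The spectral projections are $\frac12(|P|^0\pm P|P|^{-1})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
Let $B$ have cosymbol $\ell_{m/2}$, and set $P'=P+\Pi B^*B\Pi$. This operator is formally selfadjoint and commutes with $\Pi$. Moreover, $\Pi P'=(B\Pi)^*B\Pi$ and $(1-\Pi)P'=P$.

Suppose that the principal symbol of $P'$ annihilates a smooth vector $\xi$. Then so do those of $B\Pi$ and $P$, and hence those of $\Pi$ and $NP=1-\Pi$. Thus $\xi=0$, and Corollary~\ref{cor:sa} applies to $P'$.

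The closure of $P$ is zero on the range of $\Pi$ and agrees with $P'$ on the orthogonal complement. It is therefore selfadjoint, and $|P|^s=(1-\Pi)|P'|^s$. The spectral projections are obtained as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:heat}]
Adding to $P$ the projection onto its kernel changes the heat trace by a multiple of $e^{-\tau}-1$. So we may assume that $P$ is invertible.

Let $k$ be a large integer. Apply~\eqref{eq:h} to $P^{2k}$ with exponent $(s-k)/2k$, and multiply by $P^k$ using Lemma~\ref{lem:action}. We obtain~\eqref{eq:Ps} on the strip $|\Re s|<k$, with $h(s)_t=t^{ms}P^s\phi_t$. On closed substrips, $h(s)=O(e^{\pi|\Im s|/2k})$ in $\cA_0$, and $\Tr P^s\Phi_1$ is bounded.

We take traces in~\eqref{eq:Ps} and insert~\eqref{eq:trace}. It follows that $\zeta(s)=\Tr P^{-s}$ extends meromorphically to $\C$, with at most simple poles at the points $(Q-j)/m$. In vertical strips it is $O(e^{\epsilon|\Im s|})$ for $|\Im s|\geq1$ and every $\epsilon>0$.

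The residue at $s=0$ is a multiple of the constant term in the expansion of $\Tr\phi_t$. This term vanishes, because $\int_\epsilon^1\Tr\phi_t\,dt/t=\Tr\Phi_\epsilon-\Tr\Phi_1$ contains no logarithm, by~\eqref{eq:trace}.

For large $c$ we have
\[
\Tr e^{-\tau P}=\frac1{2\pi i}\int_{\Re s=c}\tau^{-s}\Gamma(s)\zeta(s)\,ds .
\]
By Stirling's formula the integrand decays exponentially in vertical strips, so the contour may be moved arbitrarily far to the left. The poles are simple, except possibly at the negative integers, where they are at most double. Their residues give the stated expansion.
\end{proof}

\end{document}
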